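\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Numerically trivial automorphisms of threefolds]
{A counting proof of the bound for numerically trivial automorphisms
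of threefolds of maximal Albanese dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J50, 14J30}
\keywords{Numerically trivial automorphism, Albanese map, inertia group}

\begin{abstract}
Zhao proved that a minimal threefold of general type and maximal Albanese
dimension with Gorenstein quotient singularities has at most $6$ automorphisms
acting trivially on rational cohomology, and at most $5$ if it is smooth with
ample canonical class. We give a simpler proof. It replaces the comparison of
volumes by a count of the terms in a product of at most three factors
$1-\gamma$ in a group ring. The count gives the sharp bound $4$ of Jiang, Liu
and Zhao without any classification. For smooth $n$-folds of maximal Albanese
dimension with $\chi(\omega_X)>0$, it gives the sharp bound $2^{n-1}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The automorphism group of a complex projective variety $X$ acts on
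$H^*(X,\QQ)$. The kernel $\Aut_\QQ(X)$ of this action is the group of
\emph{numerically trivial} automorphisms. It is finite when $X$ is of general
type, and one would like to know how large it can be.

For curves of genus at least $2$ the group is trivial. For surfaces of general
type its order is bounded by an absolute constant \cite{Cai04}, and Cai, Liu and
Zhang showed that irregularity forces it to be very small.

\begin{theorem}[\cite{CLZ13}]
For a minimal surface $S$ of general type, $\Aut_\QQ(S)$ has order at most $2$
when $q(S)=2$, and is trivial when $q(S)\geq3$.
\end{theorem}

In dimension three, Zhao \cite[Theorem 1.2]{Zhao} obtained the bound $6$ under
the hypotheses of the next theorem, and the bound $5$ when moreover $X$ is
smooth and $K_X$ is ample. Jiang, Liu and Zhao \cite[Theorems 1.3 and 1.4]{JLZ}
lowered the bound to $4$. Our purpose is to give a simpler proof of Zhao's
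theorem, in this stronger form.

\begin{theorem}[Theorem \ref{thm:three}]\label{thm:three-intro}
Suppose that the projective threefold $X$ is minimal, of general type and of
maximal Albanese dimension, and that its singularities are Gorenstein quotient
singularities. Then $|\Aut_\QQ(X)|\leq4$.
\end{theorem}

The dimension, the minimality and the Gorenstein condition are needed only to
know that $\chi(\omega_X)>0$. The rest of the argument works in every dimension.

\begin{theorem}[see Theorem \ref{thm:general}]\label{thm:general-intro}
Let $X$ be a smooth projective variety of dimension $n\geq1$ and of maximal
Albanese dimension, with $\chi(\omega_X)>0$. Then $|\Aut_\QQ(X)|\leq2^{n-1}$.
\end{theorem}

This answers \cite[Question 1.1]{JLZ} for such varieties. We know of no earlier
bound for them when $n\geq4$.

Here is the idea. Suppose for simplicity that $X$ is a Galois cover of its
Albanese image $W$, with group $\Gamma$. Then $G=\Aut_\QQ(X)$ is a subgroup of
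$\Gamma$. Using $\chi(\omega_X)>0$, we pick $r\leq n$ branch divisors and inertia
elements $\gamma_1,\dots,\gamma_r$ over them such that
\[
u=(1-\gamma_r)\cdots(1-\gamma_1)\neq0\quad\text{in }\ZZ[\Gamma],
\]
and such that no nonzero constant vector field is tangent to $W$ and to all the
chosen divisors. The second condition makes $u$ vanish on the irreducible
representations missing from $H^0(X,\omega_X)$. On the others $G$ acts
trivially. So $ug=u$ for all $g\in G$. But $u$ has at least one and at most
$2^{n-1}$ positive coefficients, and therefore $|G|\leq2^{n-1}$.

Let us compare this with the two earlier proofs.
\begin{itemize}
\item The proof in \cite{Zhao} is a short chain of inequalities between volumes,
but its links are substantial theorems. It uses the generalized Severi
inequality \cite{Bar15,Zha14} on a minimal model of $X/G$, a criterion of Chen
and Hacon \cite{CH01} to see that $X/G$ is of general type, generic vanishing,
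Miyaoka's inequality \cite{Miy87} and, for the bound $5$, Yau's inequality
\cite{Yau77}.
\item The proof in \cite{JLZ} quotes, when $\chi(\omega_X)>0$, Jiang's
classification of eventual paracanonical maps of threefolds
\cite[Theorem 1.7]{Jiang}. That is a case analysis built on the Chen--Jiang
decomposition \cite{CJ18}.
\end{itemize}
Of these results we keep only generic vanishing and the consequence
$\chi(\omega_X)>0$ of Miyaoka's inequality, both of which the earlier proofs
also need. Our other tools are classical: resolution of singularities, Hodge
theory, the Lefschetz formula, Grauert--Riemenschneider vanishing and Mukai's
inversion formula. The value of the bound comes from the count alone. We do not
reprove the further results of \cite{JLZ} on the case $\chi(\omega_X)=0$ and on
the structure of the group of order $4$.

Two parts of the argument adapt known ideas. The final count is modelled on the
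proof by Lettl and Sun \cite[Theorem 1.3]{LS08} of an index bound for covers of
abelian groups by cosets; see also Szegedy \cite{Sze07}.
Lemma \ref{lem:missing} is an elementary analogue, for finite monodromy, of
Weissauer's theorem on simple perverse sheaves of Euler characteristic zero
\cite{Wei}, \cite[Theorem 7.6]{Sch}. We prove it directly, by the method of
Green and Lazarsfeld \cite{GL87} and of Ein and Lazarsfeld \cite{EL97}. Our
contribution is the element $u$, which links the two.

Section \ref{sec:prelim} collects standard facts, Section \ref{sec:bound}
contains the proof, and Section \ref{sec:examples} shows that the bounds are
attained.

\section{Notations and preliminaries}\label{sec:prelim}

Varieties are irreducible and defined over $\CC$. Automorphisms act on forms on
the left, by $\gamma s=(\gamma^{-1})^*s$.

For an abelian variety $A$ we write $\hA=\Pic^0(A)$. An element $P\in\hA$ and
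its pullbacks are denoted by the same letter. For a closed subvariety
$Y\subseteq A$ we put $\Stab(Y)=\{x\in A\mid x+Y=Y\}$. We regard $v\in\Lie A$ as
a constant vector field, and call it \emph{tangent} to $Y$ if it is so at a
general point of $Y$. In that case $v$ preserves the ideal of $Y$, so its flow
preserves $Y$ and $v\in\Lie\Stab(Y)$.

\subsection{Gorenstein quotient singularities}

The following standard facts, also used in \cite{Zhao,JLZ}, let us pass to a
smooth variety.

\begin{proposition}\label{prop:resolve}
Let $X$ be as in Theorem \ref{thm:three-intro}, and let $X'\to X$ be a projective
resolution that is equivariant for the finite group $\Aut_\QQ(X)$. Then this
group acts trivially on $H^*(X',\cO_{X'})$, and $\chi(\omega_{X'})>0$.
\end{proposition}

\begin{proof}
Quotient singularities are rational, so $H^*(X',\cO_{X'})=H^*(X,\cO_X)$. By
Hodge theory for varieties with quotient singularities
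\cite[Theorem 2.43]{PS08}, the natural map $H^*(X,\CC)\to H^*(X,\cO_X)$ is
surjective. This gives the first claim.

Rational Gorenstein singularities are canonical, so $X$ has a crepant terminal
model $Y$ \cite[Theorem 6.23]{KM98}. The divisor $K_Y$ is Cartier, nef and big.
Miyaoka's inequality \cite[Theorem 1.1]{Miy87} says that
$3K_Y\cdot c_2(Y)\geq K_Y^3$. By Riemann--Roch,
$\chi(\omega_{X'})=\chi(\omega_Y)=K_Y\cdot c_2(Y)/24>0$.
\end{proof}

\subsection{Twisted cohomology}

Let $Z$ be a smooth projective $n$-fold and $f\colon Z\to A$ a morphism that is
generically finite onto its image. We use the following classical results.
\begin{itemize}
\item Grauert--Riemenschneider vanishing \cite[Theorem 4.3.9]{Laz04}:
$R^jf_*\omega_Z=0$ for $j>0$.
\item Generic vanishing \cite[Theorem 1]{GL87}: $H^j(Z,\omega_Z\otimes P)=0$ for
$j>0$ and general $P\in\Pic^0(Z)$. Hence
$h^0(Z,\omega_Z\otimes P)=\chi(\omega_Z)$ for such $P$.
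\item Hodge theory: each $P\in\hA$ has a flat unitary connection. Holomorphic
$P$-valued forms on $Z$ are closed, and conjugation is an antilinear isomorphism
$H^0(Z,\Omega^k_Z\otimes P)\to H^k(Z,P^{-1})$.
\end{itemize}
The next two lemmas are also well known. We include their proofs.

\begin{lemma}\label{lem:mukai}
Let $\cF\neq0$ be a coherent sheaf on $A$. There are an integer $i\geq0$ and a
closed subvariety $T\subseteq\hA$ of codimension at most $i$ such that
$H^i(A,\cF\otimes P)\neq0$ for all $P\in T$.
\end{lemma}

\begin{proof}
Let $q=\dim A$, and let $R\Phi$ and $R\Psi$ be the Fourier--Mukai functors from
$A$ to $\hA$ and back. Mukai's inversion formula \cite[Theorem 2.2]{Muk81} reads
$R\Psi R\Phi\cF\cong(-1)^*\cF[-q]$. So $R^{q-i}\Psi(R^i\Phi\cF)\neq0$ for some
$i$. Cohomology vanishes above the dimension of the support, so the support of
$R^i\Phi\cF$ has a component $T$ of dimension at least $q-i$. By base change,
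$H^i(A,\cF\otimes P)\neq0$ at each point $P$ of that support.
\end{proof}

\begin{lemma}[\cite{GL87}]\label{lem:wedge}
Let $P$ be a general point of a closed subvariety $T\subseteq\hA$, and let
$k\geq0$. There is a subspace $U\subseteq H^0(A,\Omega^1_A)$ of dimension
$\dim T$ such that $f^*\alpha\wedge\eta=0$ for all $\alpha\in U$ and all
$\eta\in H^0(Z,\Omega^k_Z\otimes P)$.
\end{lemma}

\begin{proof}
The tangent space to $T$ at $P$ lies in $H^1(A,\cO_A)$. Let $U$ be its
conjugate. Near $P$ the variety $T$ is smooth and $h^k(Z,P^{-1})$ is constant on
it. By Grauert's theorem, the class $[\bar\eta]\in H^k(Z,P^{-1})$ therefore
extends as $P$ moves in $T$. The first-order obstruction to extending it in the
direction $\bar\alpha$ is, up to sign, the class of
$\overline{f^*\alpha\wedge\eta}$ in $H^{k+1}(Z,P^{-1})$. So this class is zero,
and $f^*\alpha\wedge\eta=0$ by Hodge theory.
\end{proof}

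\subsection{Galois covers}\label{sec:galois}

Keep $f\colon Z\to A$ as above and put $W=f(Z)$. Suppose that a finite group
$\Gamma$ acts faithfully on $Z$ over $A$, with $\CC(Z)^\Gamma=\CC(W)$. Then
$\Gamma$ acts on $P$-valued forms for every $P\in\hA$, and it fixes the local
frames of $P$ that come from $A$.

\begin{definition}
By a \emph{divisor of $W$} we mean a prime divisor $D$ that meets the smooth
locus $W_\reg$. An \emph{inertia element over $D$} is an element of $\Gamma$
that fixes pointwise some prime divisor $R\subset Z$ with $f(R)=D$.
\end{definition}

The inertia elements over $D$ are permuted by conjugation. We recall their
local form. Let $R\subset Z$ be a prime divisor with $f(R)=D$, and let $z\in R$
be general. Take any analytic coordinates $x_1,\dots,x_n$ on $W$ at $f(z)$ with
$D=\{x_1=0\}$. Then there are coordinates $t,x_2,\dots,x_n$ at $z$ in which
\begin{equation}\label{eq:local}
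f(t,x_2,\dots,x_n)=(t^m,x_2,\dots,x_n).
\end{equation}
The elements of $\Gamma$ fixing $R$ pointwise act near $z$ as the $m$ rotations
$t\mapsto\zeta t$ with $\zeta^m=1$.

\section{The bound of \texorpdfstring{$|\Aut_\QQ(X)|$}{|AutQ(X)|}}
\label{sec:bound}

\begin{theorem}\label{thm:three}
Suppose that the projective threefold $X$ is minimal, of general type and of
maximal Albanese dimension, and that its singularities are Gorenstein quotient
singularities. Then $|\Aut_\QQ(X)|\leq4$.
\end{theorem}

We deduce it from the following statement.

\begin{theorem}\label{thm:general}
Let $X$ be a smooth projective variety of dimension $n\geq1$ with
$\chi(\omega_X)>0$, whose Albanese map $a\colon X\to A$ is generically finite
onto its image $W$. Put $\ell=\dim\Stab(W)$. If $G\subseteq\Aut(X)$ acts
trivially on $H^*(X,\cO_X)$, then
\[
|G|\leq\max\{1,2^{\ell-1}\}\leq2^{n-1}.
\]
\end{theorem}

The proof rests on two lemmas about a Galois cover $f\colon Z\to W\subseteq A$ as
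in Section \ref{sec:galois}. The first finds inertia elements that act
nontrivially, and the second finds inertia elements that act trivially.

\begin{lemma}\label{lem:move}
Let $K\subseteq\Stab(W)$ be an abelian subvariety, and let $P\in\hA$ be such that
$P|_K$ is not torsion. For every nonzero $s\in H^0(Z,\omega_Z\otimes P)$, there
are a divisor $D$ of $W$ that is not $K$-invariant and an inertia element
$\gamma$ over $D$ with $\gamma s\neq s$.
\end{lemma}

\begin{proof}
Put $d=|\Gamma|$. The product $\prod_{\delta\in\Gamma}\delta s$ is
$\Gamma$-invariant, so it descends to a nonzero rational section $\sigma$ of
$(\omega_{W_\reg}\otimes P)^{\otimes d}$. Consider the $K$-orbit of a point of
$W_\reg$ where $\sigma$ is regular and nonzero. This orbit lies in $W_\reg$, and
translation trivializes $\omega_{W_\reg}$ along it. The bundle $P^{\otimes d}$
restricts to a nontrivial element of $\Pic^0$ of the orbit, which has no nonzero
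section. So the orbit meets a polar divisor $D$ of $\sigma$. It is not contained
in $D$, and hence $D$ is not $K$-invariant.

Choose coordinates \eqref{eq:local} over $D$ and a local frame $e$ of $P$, and
write
\[
\delta s=\varphi_\delta\cdot f^*(dx_1\wedge\dots\wedge dx_n\otimes e).
\]
Since $\sigma$ has a pole along $D$, some $\varphi_\delta$ has a pole along
$t=0$. Its order is at most $m-1$, because $\delta s$ is holomorphic and
$f^*dx_1=mt^{m-1}dt$. The order is thus not divisible by $m$, so the rotation
$\rho\colon t\mapsto\exp(2\pi\sqrt{-1}/m)\,t$ does not fix $\delta s$. Take
$\gamma=\delta^{-1}\rho\delta$.
\end{proof}

\begin{lemma}\label{lem:missing}
Let $V$ be an irreducible complex representation of $\Gamma$ that does not occur
in $H^0(Z,\omega_Z)$. Then there is a nonzero $v\in\Lie A$, tangent to $W$, with
the following property: if $v$ is not tangent to a divisor $D$ of $W$, then every
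inertia element over $D$ acts trivially on $V$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{$V$ occurs in a space of twisted forms of degree $k<n$.}

Let $\cF$ be the $V$-isotypic summand of $f_*\omega_Z$. It is nonzero, since the
fibre of $f_*\omega_Z$ at a general point of $W$ is the regular representation.
By Grauert--Riemenschneider vanishing, $H^i(A,\cF\otimes P)$ is the $V$-isotypic
part of $H^i(Z,\omega_Z\otimes P)$. Take $i$ and $T$ from Lemma \ref{lem:mukai}.
Then $i\leq n$. Also $i>0$, for otherwise $T=\hA$ and $H^0(A,\cF)\neq0$, contrary
to the hypothesis.

Put $k=n-i$, let $P\in T$ be general, and set $E=H^0(Z,\Omega^k_Z\otimes P)$. By
Serre duality and Hodge theory, the $\Gamma$-module $H^i(Z,\omega_Z\otimes P)$ is
the dual of the conjugate of $E$. As $\Gamma$ is finite, it is isomorphic to $E$.
So $V$ occurs in $E$.

\smallskip
\noindent\textbf{Step 2.} \emph{Some $v\neq0$ tangent to $W$ contracts every form
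in $E$ to zero.}

Take $U$ from Lemma \ref{lem:wedge}. Its annihilator $U^\perp\subseteq\Lie A$ has
dimension at most $i$. Let $0\neq\eta\in E$, let $z\in Z$ be general, and identify
$T_zZ$ with $T_{f(z)}W\subseteq\Lie A$. The restrictions to $T_zZ$ of the forms in
$U$ span a space of dimension
\[
c=n-\dim(U^\perp\cap T_zZ)\geq n-i=k.
\]
Let $\alpha_1,\dots,\alpha_c$ be a basis of that space. Since
$\alpha_j\wedge\eta_z=0$ for all $j$, the nonzero $k$-covector $\eta_z$ is
divisible by $\alpha_1\wedge\dots\wedge\alpha_c$. This forces $c=k$. Hence
$U^\perp$ has dimension $i>0$ and lies in $T_zZ$, and $\eta_z$ is a scalar
multiple of $\alpha_1\wedge\dots\wedge\alpha_k$.

Fix a nonzero $v\in U^\perp$. We have shown that $v$ is tangent to $W$ and that,
for each $\eta\in E$, the contraction $\iota_v\eta$ vanishes at a general point of
$Z$.

\smallskip
\noindent\textbf{Step 3.} \emph{If $v$ is not tangent to $D$, inertia elements
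over $D$ fix $E$.}

At a general point of $D$, choose coordinates with $D=\{x_1=0\}$ and
$v=\partial/\partial x_1$. In the coordinates \eqref{eq:local}, the field $v$
lifts to $(mt^{m-1})^{-1}\partial/\partial t$. Write $\eta\in E$ in a flat frame
of $P$ coming from $A$. It becomes a closed holomorphic form with
$\iota_{\partial/\partial t}\eta=0$, so it involves neither $dt$ nor $t$. It is
therefore fixed by the rotations $t\mapsto\zeta t$. By the identity theorem,
every inertia element over $D$ acts trivially on $E$, and hence on $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We begin with a standard observation (cf.\ \cite[Section 2.3]{JLZ}). By Hodge
symmetry, each $g\in G$ acts trivially on $H^0(X,\omega_X)$ and on
$H^0(X,\Omega^1_X)$. In particular it induces a translation of $A$. Its
holomorphic Lefschetz number is $\chi(\cO_X)\neq0$, so it has a fixed point.
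Thus $a\circ g=a$.

Let $L$ be the Galois closure of $\CC(X)/\CC(W)$. Let $\Gamma$ be its Galois group
and $H\subseteq\Gamma$ the subgroup fixing $\CC(X)$. By Galois theory, $G=N/H$ for
a subgroup $N$ of the normalizer of $H$. Let $Z$ be a $\Gamma$-equivariant
projective resolution of the normalization of $W$ in $L$. Then $Z\to W$ is as in
Section \ref{sec:galois}. Pullback along $Z\dashrightarrow X$ gives
$H^0(X,\omega_X)=H^0(Z,\omega_Z)^H$, because a rational $n$-form is regular
exactly when it is square integrable. Hence
\begin{equation}\label{eq:trivial}
N\text{ acts trivially on }H^0(Z,\omega_Z)^H.
\end{equation}

\smallskip
\noindent\textbf{Step 1.} \emph{Construction of a nonzero element
$u\in\ZZ[\Gamma]$.}

There are only countably many abelian subvarieties $K\subseteq A$, and each
restriction map $\hA\to\widehat K$ is surjective. So a very general $P\in\hA$ is
not torsion on any $K\neq0$. By generic vanishing,
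$h^0(X,\omega_X\otimes P)=\chi(\omega_X)>0$. Pulling back gives a nonzero
$H$-invariant section $s_0\in H^0(Z,\omega_Z\otimes P)$.

Let $K_0$ be the identity component of $\Stab(W)$. Suppose that $s_{j-1}\neq0$ and
$K_{j-1}\neq0$ have been defined. Lemma \ref{lem:move} gives a divisor $D_j$ that
is not $K_{j-1}$-invariant and an inertia element $\gamma_j$ over it such that
\[
s_j:=(1-\gamma_j)s_{j-1}\neq0.
\]
Let $K_j$ be the identity component of $K_{j-1}\cap\Stab(D_j)$. Then
$\dim K_j<\dim K_{j-1}$, so we reach $K_r=0$ for some $r$ with $0\leq r\leq\ell$.
It follows that
\begin{equation}\label{eq:rigid}
\text{no nonzero }v\in\Lie A\text{ is tangent to all of }W,D_1,\dots,D_r.
\end{equation}
Define
\[
h=\sum_{\delta\in H}\delta,\qquad u=(1-\gamma_r)\cdots(1-\gamma_1)\,h.
\]
Since $us_0=|H|\,s_r\neq0$, we have $u\neq0$.

\smallskip
\noindent\textbf{Step 2.} \emph{We have $ug=u$ for all $g\in N$.}

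As $\CC[\Gamma]$ is semisimple, it suffices to check this on each irreducible
representation $V$.

Suppose that $V$ occurs in $H^0(Z,\omega_Z)$. Then $g$ fixes $hV=V^H$ pointwise by
\eqref{eq:trivial}. Since $g$ normalizes $H$, we get $hg=gh=h$ on $V$, and so
$ug=u$ on $V$.

Suppose that $V$ does not occur, and take $v$ from Lemma \ref{lem:missing}. By
\eqref{eq:rigid}, there is a $j$ such that $v$ is not tangent to $D_j$. Then
$1-\gamma_j$ acts as zero on $V$, and so do both $u$ and $ug$.

\smallskip
\noindent\textbf{Step 3.} \emph{The count.}

If $r=0$, then $hg=h$ for all $g\in N$, so $N=H$ and $G$ is trivial. Let $r\geq1$,
and let $S\subseteq\Gamma$ be the set of elements with positive coefficient in
$u$. The coefficients of $u$ sum to zero and $u\neq0$, so $S$ is not empty. By
Step 2, $S$ is a union of cosets of $N$. On the other hand, expanding the product
that defines $u$ gives $2^{r-1}|H|$ terms with a plus sign. Therefore
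\[
|G|\,|H|=|N|\leq|S|\leq2^{r-1}|H|.
\]
Finally $r\leq\ell\leq n$, since $W$ contains a translate of $K_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The resolution $X'$ of Proposition \ref{prop:resolve} has maximal Albanese
dimension and $\chi(\omega_{X'})>0$. The group $\Aut_\QQ(X)$ acts faithfully on
$X'$ and trivially on $H^*(X',\cO_{X'})$. Theorem \ref{thm:general} with $n=3$
gives $|\Aut_\QQ(X)|\leq4$.
\end{proof}

Theorem \ref{thm:general-intro} also follows, since for smooth $X$ the group
$\Aut_\QQ(X)$ acts trivially on $H^*(X,\cO_X)$ by the Hodge decomposition.

\begin{remark}
If $q(X)>n$, then $W$ is not a translate of an abelian subvariety, so
$\ell\leq n-1$. In Theorem \ref{thm:three} we therefore have
$|\Aut_\QQ(X)|\leq2$ as soon as $q(X)\geq4$.
\end{remark}

\section{Examples}\label{sec:examples}

The bound $2^{n-1}$ is attained for every $n\geq2$. The construction below is the
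simplest case of \cite[Example 6.1]{Zhao}, with $n$ factors in place of three.

\begin{example}[$\Aut_\QQ(X)\cong(\ZZ/2)^{n-1}$]
Let $B$ be an elliptic curve. Let $C\to B$ be a connected Galois cover with group
$\langle\sigma,\tau\rangle\cong(\ZZ/2)^2$, branched at two points, each with local
monodromy $\sigma$. Then $C$ has genus $3$, and $\tau$ and $\sigma\tau$ act freely.
The curve $C/\langle\sigma\rangle$ is elliptic and $\tau$ acts on it by a
translation. So every $\sigma$-invariant class in $H^*(C,\QQ)$ is
$\tau$-invariant.

Write $\sigma_j$ and $\tau_j$ for these involutions on the $j$-th factor of $C^n$,
where $j\in\ZZ/n$. The elements $\tau_j\sigma_{j+1}$ generate a group
$\Lambda\cong(\ZZ/2)^n$. It acts freely, because each nontrivial element acts on
some factor as $\tau$ or $\sigma\tau$. The quotient $X=C^n/\Lambda$ is smooth and
finite over $B^n$, with $K_X$ ample and $\chi(\omega_X)=1$.

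The cohomology of $X$ is spanned by the $\Lambda$-invariant tensors
$c_1\otimes\dots\otimes c_n$ of common eigenvectors of $\sigma$ and $\tau$. For such
a tensor, $\sigma c_{j+1}=-c_{j+1}$ implies $\tau c_j=-c_j$, and hence
$\sigma c_j=-c_j$. So $\sigma$ has the same eigenvalue on all the $c_j$. The
products of an even number of the $\sigma_j$ therefore act trivially on
$H^*(X,\QQ)$. They form a group $(\ZZ/2)^{n-1}$ that meets $\Lambda$ trivially, and
so acts faithfully on $X$. By Theorem \ref{thm:general-intro}, this group is all
of $\Aut_\QQ(X)$.
\end{example}

\begin{thebibliography}{Muk81}

\bibitem[Bar15]{Bar15} M.~\'A. Barja, \emph{Generalized Clifford--Severi
inequality and the volume of irregular varieties}, Duke Math. J. \textbf{164}
(2015), 541--568.

\bibitem[Cai04]{Cai04} J.-X. Cai, \emph{Automorphisms of a surface of general type
acting trivially in cohomology}, Tohoku Math. J. \textbf{56} (2004), 341--355.

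\bibitem[CH01]{CH01} J.~A. Chen and C.~D. Hacon, \emph{Pluricanonical maps of
varieties of maximal Albanese dimension}, Math. Ann. \textbf{320} (2001),
367--380.

\bibitem[CJ18]{CJ18} J.~A. Chen and Z. Jiang, \emph{Positivity in varieties of
maximal Albanese dimension}, J. Reine Angew. Math. \textbf{736} (2018), 225--253.

\bibitem[CLZ13]{CLZ13} J.-X. Cai, W. Liu and L. Zhang, \emph{Automorphisms of
surfaces of general type with $q\geq2$ acting trivially in cohomology}, Compos.
Math. \textbf{149} (2013), 1667--1684.

\bibitem[EL97]{EL97} L. Ein and R. Lazarsfeld, \emph{Singularities of theta
divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc.
\textbf{10} (1997), 243--258.

\bibitem[GL87]{GL87} M. Green and R. Lazarsfeld, \emph{Deformation theory, generic
vanishing theorems, and some conjectures of Enriques, Catanese and Beauville},
Invent. Math. \textbf{90} (1987), 389--407.

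\bibitem[Jia]{Jiang} Z. Jiang, \emph{Some results on the eventual paracanonical
maps}, arXiv:1611.07141.

\bibitem[JLZ]{JLZ} Z. Jiang, W. Liu and H. Zhao, \emph{On numerically trivial
automorphisms of threefolds of general type}, arXiv:2103.15626.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem[LS08]{LS08} G. Lettl and Z.-W. Sun, \emph{On covers of abelian groups by
cosets}, Acta Arith. \textbf{131} (2008), 341--350.

\bibitem[Miy87]{Miy87} Y. Miyaoka, \emph{The Chern classes and Kodaira dimension
of a minimal variety}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math.
\textbf{10} (1987), 449--476.

\bibitem[Muk81]{Muk81} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with
its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

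\bibitem[PS08]{PS08} C. Peters and J. Steenbrink, \emph{Mixed Hodge structures},
Springer, 2008.

\bibitem[Sch]{Sch} C. Schnell, \emph{Holonomic D-modules on abelian varieties},
arXiv:1307.1937.

\bibitem[Sze07]{Sze07} B. Szegedy, \emph{Coverings of abelian groups and vector
spaces}, J. Combin. Theory Ser. A \textbf{114} (2007), 20--34.

\bibitem[Wei]{Wei} R. Weissauer, \emph{Degenerate perverse sheaves on abelian
varieties}, arXiv:1204.2247.

\bibitem[Yau77]{Yau77} S.-T. Yau, \emph{Calabi's conjecture and some new results
in algebraic geometry}, Proc. Nat. Acad. Sci. U.S.A. \textbf{74} (1977),
1798--1799.

\bibitem[Zha14]{Zha14} T. Zhang, \emph{Severi inequality for varieties of maximal
Albanese dimension}, Math. Ann. \textbf{359} (2014), 1097--1114.

\bibitem[Zhao]{Zhao} H. Zhao, \emph{Automorphisms of threefolds of general type
acting trivially in cohomology}, arXiv:1906.11469.

\end{thebibliography}

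\end{document}
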